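\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf On the Exact Profile Function of the Q-Ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small We construct the profile function of the three-dimensional sextic Q-ball as the limit of an explicit sequence of quadratures, which starts from the symmetrized Woods-Saxon distribution and has no fitted parameter. In particular, we prove that $n$ steps determine the tunneling potential with relative error at most $(14/15)^n$, at every point and for every frequency. This gives convergent upper and lower bounds for the profile. In the thin-wall limit each step gains one order, up to a logarithm.
\end{quote}

\section{Introduction}

Q-balls are nontopological solitons of a complex scalar field, held together by a conserved $U(1)$ charge \cite{Col}. Their energy, charge and size are all fixed by a single radial function, the profile. For the standard sextic potential in three dimensions, no closed form of this function is known.

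Ioannidou and Vlachos \cite{IV} found that the symmetrized Woods-Saxon distribution reproduces the numerical profile well, and their approach was extended to all sextic potentials in \cite{IKV}. Since then, thin-wall expansions have been developed for Q-balls \cite{HRRV,HS}, most recently with the first correction to the profile and the radius \cite{AH}. They have been carried to higher orders for the equivalent problem of vacuum decay \cite{MNSU,HO}, where iterative schemes have also been proposed \cite{Bun,MM}. The closest work to ours is \cite{EHS}, which applies Espinosa's tunneling potential \cite{Esp} to Q-balls. Polynomial trial functions there reach percent accuracy for the central value and bound the energy from above. On the rigorous side, the leading thin-wall shape was established in \cite{LRN}, without a rate, and local convergence criteria for Petviashvili's method were given in \cite{PS}. We know of no approximation to the profile with a proven explicit error bound throughout the frequency range. In this work we give a sequence of approximations that has such a bound and reaches any prescribed accuracy.

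We use the model of \cite{IV},
\begin{equation}
{\cal L}=\tfrac12\partial_\mu\phi\,\partial^\mu\bar\phi-U(|\phi|),\qquad U(f)=f^2\left(1+(1-f^2)^2\right).
\end{equation}
For $\phi=e^{i\omega t}f(r)$ the field equation becomes
\begin{equation}
f''+\frac2r f'=(4-\omega^2)f-8f^3+6f^5,\qquad f'(0)=0,\quad f(\infty)=0. \label{phys}
\end{equation}
For each $\sqrt2<\omega<2$ this problem has exactly one positive solution, which is strictly decreasing and decays exponentially \cite{BL,ST,LRN}. Its charge and energy are
\begin{equation}
Q=4\pi\omega\int_0^\infty r^2f^2\,dr,\qquad E=\omega Q+\frac{4\pi}{3}\int_0^\infty r^2f'^2\,dr, \label{QE}
\end{equation}
where the virial identity has been used in $E$ \cite{HRRV}.

The symmetrized Woods-Saxon distribution solves (\ref{phys}) exactly once the friction term $2f'/r$ is dropped. In the next section we restore the friction by a monotone iteration. Monotone iteration is a classical idea \cite{Sat}, and it was implemented by quadratures for a linear Schr\"odinger problem in \cite{FLZC}. What is new here is a change of variable that makes it applicable to the Q-ball, together with the estimate of Section 3. These lead to our main result, the bound (\ref{main}).

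\section{Equation of Motion}

The right hand side of (\ref{phys}) vanishes at $f_\pm^2=\frac13\big(2\pm\sqrt{3\omega^2/2-2}\,\big)$. From now on we measure $f$ in units of $f_+$ and $r$ in units of $1/(\sqrt2f_+^2)$, and we write
\[
t=f_-^2/f_+^2\in(0,\tfrac13),\qquad s=f^2,\qquad w=1-s .
\]
The equation of motion is then
\begin{equation}
f''+\frac2rf'+N(f)=0,\qquad N=3f(s-t)w. \label{eom}
\end{equation}
Every sextic potential that supports Q-balls reduces to this form. We also need
\begin{equation}
P=-2\int_0^fN=3ts-\tfrac32(1+t)s^2+s^3,\qquad h=\frac{1-3t}{2},\qquad \Pi=P+h=w^2(s+h).
\end{equation}
The thin-wall limit is $h\to0$, where $h\simeq(\omega^2-2)/2$. The thick-wall limit is $t\to0$.

Following \cite{Esp,EHS}, we take $f$ as the independent variable on $(0,a]$, where $a=f(0)<1$. Primes on functions of $f$ denote $d/df$. Let
\begin{equation}
q=\left(\frac{df}{dr}\right)^2,\qquad H=q-P,\qquad G=h-H=\Pi-q.
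\end{equation}
Thus $H$ is twice the tunneling potential. It satisfies $H(0)=0$ and
\begin{equation}
H'=\frac{4\sqrt q}{r}>0,\qquad 4qH''=H'(3H'-4N), \label{H}
\end{equation}
where the second equation follows from the first and $r'=-1/\sqrt q$. Since $f$ is analytic in $r^2$, $H$ is smooth up to $f=a$, where $q=0$ and $H'=4N/3$. Also $G\ge G(a)=\Pi(a)>0$. The first equation in (\ref{H}) recovers the profile from $H$.

The basic observation is that $v=G/H'$ obeys an equation which is linear once $q$ is given:
\begin{equation}
q\,(4v'+1)-4Nv+3\Pi=0. \label{v}
\end{equation}
This suggests the following iteration. Start from $H_0=0$. Given $H_n$ on $[0,1)$, set $G_n=h-H_n$ and $q_n=\max(P+H_n,0)$. We shall see that $q_n$ is positive exactly on an interval $(0,a_n)$, with $\sqrt t<a_n<1$. Define
\begin{align}
v_n(f)&=\int_f^{a_n}\frac{3\Pi+q_n}{4q_n}(g)\,\exp\left(-\int_f^g\frac{N}{q_n}\right)dg &&(f<a_n), \label{it1}\\
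v_n(f)&=v_*(f)\equiv\frac{3\Pi}{4N} &&(f\ge a_n), \label{it2}\\
H_{n+1}(f)&=h-h\exp\left(-\int_0^f\frac{dg}{v_n(g)}\right). \label{it3}
\end{align}
Then $v_n$ solves (\ref{v}) with $q_n$ in place of $q$. It is continuous at $a_n$: there $\int N/q_n$ diverges, so for $f$ near $a_n$ formula (\ref{it1}) is an average of $(3\Pi+q_n)/4N$ with a weight of total mass one.

The starting point $q_0=\max(P,0)$ describes the symmetrized Woods-Saxon distribution
\begin{equation}
F_0(r)=\frac{c}{\sqrt{1+c_1\cosh\alpha r}},\qquad c^2=\frac{4t}{1+t},\quad c_1^2=1-\frac{16t}{3(1+t)^2},\quad \alpha^2=12t,
\end{equation}
that is, the one-dimensional soliton (see \cite{AH}). The first step is
\[
H_1(F_0(r))=h-h\exp\left(-\int_r^\infty\frac{F_0'(x)^2\,dx}{\frac34hx+\int_0^xF_0'^2}\right).
\]

All comparisons below rest on one rule. For a continuous, piecewise differentiable function $u$ on $[f,b]$, with $b\ge a_n$, put
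\[
{\cal E}_n[u]=q_n(4u'+1)-4Nu+3\Pi .
\]
Then
\begin{equation}
{\cal E}_n[u]\le0\ \Rightarrow\ v_n\le u,\qquad {\cal E}_n[u]\ge0\ \Rightarrow\ v_n\ge u. \label{rule}
\end{equation}
Indeed, on $[a_n,b]$ we have $v_n-u={\cal E}_n[u]/4N$. Below $a_n$, the function $(v_n-u)\exp(-\int_f^gN/q_n)$ of $g$ vanishes as $g\to a_n$, and its derivative has the sign of $-{\cal E}_n[u]$.

We first apply this rule to $v_*$. Let $k=-N'\Pi/N^2$, so that $v_*'=-\frac32+\frac34k$. The function $N'$ first increases and then decreases. Hence, if $f>\sqrt t$ and $N'(f)<0$, then $N$ is concave on $[f,1]$, which gives $\Pi=2\int_f^1N\le N^2/|N'|$. Therefore $k\le1$, and in particular
\begin{equation}
4v_*'+1\le0\qquad(\sqrt t<f<1). \label{conc}
\end{equation}
By (\ref{rule}), $v_n\le v_*$ on this interval. So $4Nv_n-3\Pi\le0$ there, and the same is obvious where $N\le0$. It follows that $4v_n'+1\le0$ on both sides of $a_n$. The same argument applies to the exact solution and gives
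\begin{equation}
M\equiv-(4v'+1)\ge0,\qquad v\le v_*\ \ \mbox{for } f>\sqrt t. \label{M}
\end{equation}

We can now check by induction that the iteration is well defined and monotone. Since $v_n$ is positive and decreasing, $H_{n+1}$ is increasing and continuously differentiable on $(0,1)$, and $H_1\ge H_0$. If $q_n\ge q_{n-1}$, then
\[
{\cal E}_n[v_{n-1}]=(q_n-q_{n-1})(4v_{n-1}'+1)\le0,
\]
so $v_n\le v_{n-1}$ and $H_{n+1}\ge H_n$. For $f\ge a_n$, (\ref{it2}) gives $G_{n+1}\propto\Pi^{2/3}$, so $G_{n+1}/\Pi$ increases strictly to infinity. Hence $P+H_{n+1}=\Pi-G_{n+1}$ has exactly one positive zero $a_{n+1}$, and $a_n\le a_{n+1}<1$. Finally, if $H_n\le H$ on $(0,a]$, then $a_n\le a$ and ${\cal E}_n[v]=(q-q_n)M\ge0$. This gives $v_n\ge v$ and $H_{n+1}\le H$. Thus, on $(0,a]$,
\begin{equation}
0=H_0\le H_1\le H_2\le\dots\le H,\qquad v_0\ge v_1\ge\dots\ge v. \label{mono}
\end{equation}

For $n\ge1$ we define the approximate radius as in (\ref{H}),
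\begin{equation}
\rho_n(f)=\frac{4\sqrt{q_n}}{H_n'}=\frac{4\sqrt{q_n}\,v_{n-1}}{G_n}. \label{rho}
\end{equation}
Differentiating, and using the equation for $v_{n-1}$, we get on $(0,a_n)$
\[
\sqrt{q_n}\,\rho_n'=-1+\frac{(q_n-q_{n-1})(4v_{n-1}'+1)}{G_n}\le-1 .
\]
Since $q_n\le q$, the function $\rho_n$ decreases from $\infty$ to $0$. Its inverse $F_n(r)$ is the $n$-th approximate profile. It satisfies $F_n(0)=a_n$, $F_n'(0)=0$ and $F_n(\infty)=0$.

The explicit form of $N$ has hardly been used so far. Suppose only that $N\in C^1[0,1]$ vanishes at both ends, that $N'(0)<0$, that $N$ changes sign once, and that $h=2\int_0^1N>0$. Suppose also that (\ref{conc}) holds where $N>0$. A Q-ball then exists \cite{BL}, and (\ref{mono}) holds for each one.

In this generality the iteration still converges to a Q-ball. By (\ref{mono}), $v_n\downarrow v_\infty>0$, $a_n\uparrow a_\infty\le a$, and $H_n\uparrow H_\infty$ uniformly on $[0,a]$ by Dini's theorem. We may pass to the limit in the linear equation on compact subsets of $(0,a_\infty)$. Thus $H_\infty$ solves (\ref{H}), with $r$ replaced by $\rho_\infty=\lim\rho_n$, and $\rho_\infty'=-1/\sqrt{q_\infty}$. Moreover $\rho_\infty\to0$ as $f\to a_\infty$, since $q_\infty(a_\infty)=0$, $v_\infty\le v_0$ and $G_\infty\ge G>0$. The inverse of $\rho_\infty$ therefore solves the radial equation with zero slope at the origin. It and its slope tend to zero as $r\to\rho_\infty(0^+)$, so $\rho_\infty(0^+)=\infty$ by uniqueness for the initial value problem.

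This covers all the potentials $m^2f^2-\beta f^{p_1}+\xi f^{p_2}$ of \cite{HS}, with $2<p_1<p_2$ and $\beta,\xi>0$. For them the proof of (\ref{conc}) is unchanged, and the Q-ball is unique \cite{ST,LRN}. In the rest of the paper we return to the sextic potential.

\section{Bounds on the Exact Solution}

The rate of convergence is governed by the quantity $\theta=3-4HH''/H'^2$. In this section we prove that, for all $0<t<\frac13$,
\begin{equation}
G\theta\ge\frac h5\qquad\mbox{on }(0,a]. \label{key}
\end{equation}
The combination $r^2q^{3/2}\theta/N$ is the Pohozaev-type function used in the uniqueness proofs of \cite{PuS,ST}. Those proofs concern its sign, whereas we need a lower bound that is uniform in the frequency.

Let $\Lambda=4H/H'$. From (\ref{H}) we obtain
\begin{equation}
\Lambda'=1+\theta,\qquad q\theta=3P+N\Lambda,\qquad HM+G\theta=3h. \label{id}
\end{equation}
Differentiating the second relation gives
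\begin{equation}
\frac qG\,(G\theta)'=\Psi\equiv N'\Lambda-(5-3\theta)N-\theta H'\,\frac{\Pi}{G}. \label{Psi}
\end{equation}
We write $\hat P=P/s$, $\hat N=N/f$ and $L=\Lambda/f$, so that $q\theta/s=3\hat P+\hat NL$.

For $s<t$ we have $q'=H'-2N>0$, and so $H\le4f\sqrt q/r$. Consequently $\Lambda\le4f$ and $q\le3tf^2+4f\sqrt q/r$. Thus $q=O(f^2)$, and both $\Lambda$ and $H/f^2$ tend to zero as $f\to0$.

\medskip\noindent{\it Upper bounds for $H$.}
Let ${\cal R}[K]=4(P+K)K''-K'(3K'-4N)$. Suppose that $K$ is smooth, that $K/f^2$ has a positive limit at $0$, and that on $(0,a]$
\[
K'>0,\qquad {\cal R}[K]<0,\qquad 4KK''\le3K'^2 .
\]
We claim that $H\le K$. Otherwise $\lambda=\sup H/K>1$ is attained in $(0,a]$, and
\[
{\cal R}[\lambda K]=\lambda{\cal R}[K]+\lambda(\lambda-1)(4KK''-3K'^2)<0 .
\]
At an interior point of contact, $\lambda K'=H'$ and $\lambda K''\ge H''$, so ${\cal R}[\lambda K]\ge0$. If the contact is at $a$, then $P+\lambda K=0$ and $\lambda K'\le4N/3$, so again ${\cal R}[\lambda K]\ge0$. This proves the claim.

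We use two such functions. For $K=h(1-w^2)$,
\[
{\cal R}[K]=-16h^2sw^2,\qquad 4KK''-3K'^2=-16h^2s(1+s).
\]
For $K=6tf^2+bf^3$ with $b^2=27t(1+t)$,
\begin{align*}
{\cal R}[K]&=-s\left[144t^2-12tbf+\tfrac13b^2s+12s^2(8t+bf)\right],\\
4KK''-3K'^2&=-s\left(144t^2+24tbf+3b^2s\right).
\end{align*}
All four expressions are negative. With $y=\sqrt{q/s}$, the first choice gives
\begin{equation}
G\ge hw^2,\qquad y\le w. \label{up}
\end{equation}
The second gives $y^2\le9t+bf-\frac32(1+t)s+s^2\le\frac{27}2t+s^2$.

Now put $z=hq/(5Gs)$. Where $q>0$, (\ref{key}) is equivalent to $q\theta/s\ge z$. By (\ref{up}), $\sqrt{5z}\le y/w=y+sy/w\le y+s\le1$. We also have $(y+s)^2\le\frac{27}2t+2s(y+s)$ and $(y+s)^2\le\frac43y^2+4s^2$. Hence
\begin{equation}
z\le\tfrac15,\qquad z\le\tfrac{27}{10}t+\tfrac25s,\qquad z\le\tfrac{18}5t+\tfrac{16}{15}s^2. \label{z}
\end{equation}

\medskip\noindent{\it The range $s\le t$.}
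Here $\hat N\le0$ and $q\ge P>0$. Let $\bar L=2+2s/(3t)$ and
\[
B=3\hat P+\hat N\bar L=3t+\frac{3t-1}{2}s+\left(\frac2t-1\right)s^2-\frac{2s^3}t\ \ge\ 3t-\frac s2+\frac{s^2}t .
\]
Since $\frac3{10}t-\frac9{10}s+s^2/t>0$, the second bound in (\ref{z}) gives $B>z$. Furthermore,
\[
\left(1+\frac{2s}t\right)\hat P-B=s\left(1-\frac st\right)(5-3t-4s)\ge0 .
\]
Wherever $L>\bar L$ we therefore have $\theta\le B/\hat P\le1+2s/t$, that is, $\Lambda'\le(f\bar L)'$. As $\Lambda-f\bar L$ vanishes at $f=0$, it can never become positive. So $L\le\bar L$ and $q\theta/s\ge B>z$, which proves (\ref{key}) in this range.

\medskip\noindent{\it The range $s>t$.}
Here $N>0$. We show that
\begin{equation}
0<G\theta\le h/5\quad\Rightarrow\quad\Psi<0. \label{claim}
\end{equation}
Under this hypothesis $\theta\le\bar\theta\equiv1/(5w^2)$ and $0\le q\theta/s\le z$. Put $x=s-t$ and note that $N'=-3t+9(1+t)s-15s^2$. There are three cases.

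(i) Suppose $N'>0$. For $s>\frac13$ we have $N'\le-1+12s-15s^2$, so $s<1/\sqrt2$ and $\bar\theta<3$. By (\ref{id}), $\theta H=N\Lambda+(3-\theta)P$. Also $N\Lambda>0$ and $N\Lambda\ge-3P$, so $3N\Lambda+4P>0$. Using $\Pi\ge G$ in (\ref{Psi}), we find
\[
\frac{\Lambda\Psi}{s}\le\Phi(L)\equiv N'L^2-(3-\bar\theta)(3\hat NL+4\hat P).
\]
The function $\Phi$ is convex, so it suffices to examine the ends of an interval containing $L$.

For the upper end we take $L_+=\frac32+x/w$. Then
\[
3\hat P+\hat NL_+=\tfrac92t-3t^2+\tfrac32(s-2t)^2 .
\]
If $t\ge\frac1{20}$, this exceeds $\frac15$. If $t<\frac1{20}$, it exceeds the third bound in (\ref{z}) by at least $21t^2-6st+\frac{13}{30}s^2>0$. Hence $L\le L_+$. Expanding in $x$, we get
\[
-4w^2\Phi(L_+)=A_0+A_1x+A_2x^2+A_3x^3+9x^4,
\]
where, for $0<t<\frac13$,
\begin{align*}
A_0&=t\left(\tfrac{66}5-\tfrac{22}5t-42t^2+30t^3\right)>8t,\\
A_1&=3-\tfrac{329}5t+27t^2+39t^3\ge3(1-3t)^2-48t,\\
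A_2&=\tfrac{17}5+84t-39t^2\ge72t+25t^2,\\
A_3&=3-39t\ge-30t .
\end{align*}
Therefore $-4w^2\Phi(L_+)>8t(1-3x)^2+x^2(3x-5t)^2\ge0$.

For the lower end, if $\hat P\ge0$ then $L>0$ and $\Phi(0)\le0$. If $\hat P<0$, then $L\ge L_-=-3\hat P/\hat N$, and
\[
\Phi(L_-)=\frac{9\hat P}{\hat N^2}\,(D-x^2),\qquad D=\hat PN'+15x^2w^2=\frac{5N^2+3PN'}{3s}.
\]
Explicitly,
\[
D-x^2=\left(5+\tfrac32s+\tfrac32s^2\right)t^2-s\left(15s-\tfrac72-\tfrac32s^2\right)t+\tfrac12s^2(1+3s).
\]
For $s\le1/\sqrt2$ the middle bracket is at most $9s$. If we replace it by $9s$, the discriminant in $t$ becomes $s^4(69-10/s^2-33/s-9s)$, which is less than $s^4(69-73)$. Hence
\begin{equation}
D>x^2\qquad(s\le1/\sqrt2), \label{D}
\end{equation}
and $\Phi(L_-)<0$. In either case convexity gives $\Phi(L)<0$, so $\Psi<0$.

(ii) Suppose $N'\le0$ and $\theta<3$. Then $N\Lambda=3H-(3-\theta)q\le3H$, so $H'\ge4N/3$. Equation (\ref{Psi}) gives $\Psi\le-\frac53(3-\theta)N<0$.

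(iii) Suppose $N'\le0$ and $\theta\ge3$. Then $w^2\le\frac1{15}$, so $s>0.74$. By (\ref{id}),
\[
\mu\equiv3-M=\frac{G\theta-3G}{h-G}\in\left[0,\tfrac15\right].
\]
Differentiating $qM=3\Pi-4Nv$ gives $qM'=(3N-H')M-5N-4N'v$. Let $\zeta=4Nv/\Pi>0$. Then $MH'/N=4(\zeta-\mu)/\zeta$, and so
\[
\frac{qM'}{N}=-3\mu+\frac{4\mu}{\zeta}+k\zeta .
\]
Here $k\ge-N'/(9x^2)$. The expression $-N'-\frac98x^2$ is concave in $t$. At $t=0$ and $t=\frac13$ it equals $\frac{111}8s^2-9s$ and $\frac{111}8s^2-\frac{45}4s+\frac78$, both positive for $s>0.74$. Hence $k>\frac18$, and $4\mu/\zeta+k\zeta>\sqrt{2\mu}\ge3\mu$. Thus $qM'>0$, and the last relation in (\ref{id}) gives $G\Psi=-qH'M-HqM'<0$. This completes the proof of (\ref{claim}).

At $f=a$, (\ref{Psi}) forces $\Psi=0$. With $H'=4N/3$ and $H=-P$ this yields
\[
\theta(a)=\frac{3(5N^2+3PN')}{5N^2}.
\]
Since $P(a)<0$, this is positive when $N'(a)\le0$, and it is positive by (\ref{D}) when $N'(a)>0$. Then (\ref{claim}) shows that $G\theta>h/5$ at $a$. If $G\theta$ fell below $h/5$ somewhere in $(\sqrt t,a)$, we would have $(G\theta)'\ge0$ at the last point where $G\theta=h/5$. This contradicts (\ref{claim}), and (\ref{key}) is proved.

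\section{Rate of Convergence}

Let $\delta_n=(14/15)^n$ and $\lambda_n=1-\delta_n$. Assume that $H_n\ge\lambda_nH$ on $(0,a]$, which is true for $n=0$. At each point we can then write $q_n=P+\sigma H$ with $\lambda_n\le\sigma\le1$. We apply (\ref{rule}) to
\[
u=\frac{A-H}{H'},\qquad A=\frac h{\lambda_{n+1}} .
\]
Using (\ref{H}) to eliminate $N$, we find
\[
{\cal E}_n[u]=3A(\lambda_{n+1}-\sigma)-(1-\sigma)(A-H)\theta .
\]
By (\ref{key}), $(A-H)\theta\ge G\theta/\lambda_{n+1}\ge A/5$. Therefore
\[
{\cal E}_n[u]\le3A\left(\lambda_{n+1}-\sigma-\frac{1-\sigma}{15}\right)\le0,
\]
and so $v_n\le u$. Inserting this in (\ref{it3}) gives $H_{n+1}\ge\lambda_{n+1}H$. Together with (\ref{mono}), this proves the main result.

\medskip
{\it For every frequency $\sqrt2<\omega<2$, every $n\ge1$ and every $0<f\le a$, the iterates (\ref{it1})--(\ref{it3}) satisfy}
\begin{equation}
H_n(f)\ \le\ H(f)\ \le\ \frac{H_n(f)}{1-(14/15)^n}. \label{main}
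\end{equation}

In particular, the central value $a$ lies between $a_n$ and the first positive zero of $P+H_n/\lambda_n$, or between $a_n$ and $1$ if there is no such zero in $(0,1)$.

The profile itself is bounded in the same way. We have $H_n'=G_n/v_{n-1}$, and we have shown that
\[
G\le G_n\le G+\delta_nH,\qquad \frac G{H'}\le v_{n-1}\le\frac{G+\delta_nH}{\lambda_nH'} .
\]
Since $H/G\le1/w^2$ by (\ref{up}), it follows that
\begin{equation}
\frac{\lambda_n}{\Gamma_n}\le\frac{H_n'}{H'}\le\Gamma_n,\qquad \Gamma_n=1+\frac{\delta_n}{w^2}. \label{der}
\end{equation}
Hence the radius at which the exact profile takes a value $f<a_n$ obeys
\begin{equation}
\frac{\lambda_n}{\Gamma_n}\,\rho_n(f)\ \le\ r(f)\ \le\ \Gamma_n\,\rho_n(f)\sqrt{\frac{P+H_n/\lambda_n}{P+H_n}} . \label{encl}
\end{equation}
Both sides involve only the $n$-th iterate, and both converge to $r(f)$.

Finally, in the present variables (\ref{QE}) reads
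\[
Q=\frac{2\sqrt2\,\pi\omega}{3f_+^4}\int_0^ar^3f\,df,\qquad E=\omega Q+\frac{\sqrt2\,\pi}{6}\int_0^ar^3H'\,df .
\]
Define $Q_n$ and $E_n$ by putting $\rho_n$, $H_n$, $a_n$ in place of $r$, $H$, $a$. Then
\begin{equation}
\sup_{r\ge0}|F_n(r)-f(r)|+|Q_n-Q|+|E_n-E|\le C(\omega)\left(\tfrac{14}{15}\right)^n. \label{sup}
\end{equation}
To see this, note that $0\le q-q_n\le\delta_nH$ and $w\ge1-a^2>0$. Also $H/H'^2$ is at most $r^2/16$ where $P\ge0$, and it is bounded elsewhere. With (\ref{der}) this gives $|\rho_n^2-r^2|\le C\delta_n(1+r^2)$ on $(0,a]$. The first estimate in (\ref{sup}) follows because the exact profile is a Lipschitz function of $\ln(1+r^2)$. The other two follow because $r=O(\ln(1/f))$ as $f\to0$.

\section{Thin-Wall Limit}

For large Q-balls the convergence is much faster than (\ref{main}) indicates. Put $\ell=\ln(1/(hf))$ and $\eta=h\ln(1/h)$. We show that, for each fixed $n$ and all sufficiently small $h$,
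\begin{equation}
0\le H-H_n\le C_n(h\ell)^nH\qquad\mbox{on }(0,a]. \label{thin}
\end{equation}
Below, $C$ and $c$ are positive constants that do not depend on $h$ or $f$.

We first need the size of the exact solution. For any fixed $j$ and small $h$, the region $w\ge h^j$ lies inside $(0,a)$, and in it
\begin{equation}
\tfrac12sw^2\le q\le sw^2,\qquad hw^2\le G\le Chw^2,\qquad r\ge\frac ch,\qquad \sqrt q\,v\ge cw^2. \label{size}
\end{equation}
The bounds $q\le sw^2$ and $G\ge hw^2$ are (\ref{up}). For $s\le\frac34$ we have $q\ge P\ge sw^2-2hs\ge\frac12sw^2$. Equation (\ref{v}) gives $(\sqrt q\,v)'=-(q+G/4)/\sqrt q$, and so
\begin{equation}
\sqrt q\,v\ge\int_f^a\sqrt q\,dg. \label{pv}
\end{equation}
Hence $r=4\sqrt q\,v/G\ge c/h$ at $s=\frac12$, which proves the first three bounds for $s\le\frac12$.

For $s\ge\frac12$, (\ref{M}) gives $v\le v_*\le Cw$, so $G=4\sqrt q\,v/r\le Cw^2/r$. As long as $q\ge\frac12sw^2$ and $w\ge h^j$, the relation $r'=-1/\sqrt q$ shows that $r$ decreases by only $O(\ln(1/h))$. Then $r\ge c/h$, $G\le Chw^2$ and $q=\Pi-G\ge(s-Ch)w^2$. By continuity these bounds persist down to $w=h^j$. The last bound in (\ref{size}) follows from (\ref{pv}) on using the first with $j+1$.

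Two consequences will be needed. First, $H'/G=4\sqrt q/(rG)\le Cf/w$ in the same region. Second, $r\le C/h$ at $s=\frac12$, so $r\le C/h+C\ln(1/f)$ for $s\le\frac12$. Integrating $H'$ from $f/2$ to $f$, and using the monotonicity of $H$ for $s>\frac12$, we get
\begin{equation}
H\ge chs\qquad\mbox{whenever }h\ell\le1. \label{low}
\end{equation}

The bound (\ref{thin}) is trivial for $n=0$. Assume it for some $n$, and let $f_1$ be the point where $w^2=C_*h\eta^n$. If the constant $C_*$ is large enough, then $q_n\ge q/2$ on $(0,f_1]$. This follows from $q_n\ge P$ for $s\le\frac12$, and from (\ref{thin}) and (\ref{size}) for $s\ge\frac12$. The difference $\Delta=v_n-v\ge0$ satisfies
\[
(\sqrt{q_n}\,\Delta)'=\frac{2H_n'\Delta-(q-q_n)M}{4\sqrt{q_n}}\ge-\frac{Ch(h\ell)^n}{fw},
\]
where we used $HM\le3h$, which follows from (\ref{id}) and (\ref{key}). At $f_1$ we have $\sqrt{q_n}\,\Delta\le\sqrt q\,v_*\le Ch\eta^n$. Integrating down from $f_1$ gives $\sqrt{q_n}\,\Delta\le C(h\ell)^{n+1}$. By (\ref{size}),
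\begin{equation}
\frac{\Delta}{v}\le\frac{C(h\ell)^{n+1}}{w^2},\qquad
\ln\frac{G_{n+1}}{G}\le\int_0^f\frac\Delta v\,\frac{H'}{G}\,dg\le\frac{C(h\ell)^{n+1}s}{w^2}. \label{step}
\end{equation}

Let $f_2\le f_1$ be the point where $w^2=\eta^{n+1}$. On $(0,f_2]$ the last expression in (\ref{step}) is bounded, so $G_{n+1}-G\le Chs(h\ell)^{n+1}$. For $f\ge f_2$ the same bound holds, because $G_{n+1}(f)\le G_{n+1}(f_2)\le Ch\eta^{n+1}$. Since $G_{n+1}-G=H-H_{n+1}$, (\ref{low}) gives (\ref{thin}) for $n+1$ where $h\ell\le1$. Where $h\ell>1$ it is trivial. This completes the induction.

On any compact subinterval of $(0,1)$, the ratios $q_n/q$, $G_n/G$ and $v_{n-1}/v$ are now all $1+O(\eta^n)$, while $r=O(1/h)$. Hence (\ref{rho}) gives
\begin{equation}
\rho_n(f)-r(f)=O\left(h^{n-1}\ln^n\frac1h\right)
\end{equation}
uniformly across the wall. For comparison, the radius formula of \cite{AH} keeps the terms of order $1/h$ and $1$. The third iterate is already correct through the next order, $h$, and every further step adds one more.

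\section{Conclusions}

In this work, the symmetrized Woods-Saxon distribution has been shown to be the starting point of a monotone sequence that converges to the exact Q-ball. For the sextic potential, the tunneling potential converges with the explicit factor $14/15$ per step, uniformly from the thin-wall to the thick-wall limit. Each iterate gives two-sided bounds on the profile and on its central value, and the charge and the energy converge at the same rate. Near the thin-wall limit the sequence reproduces the profile to all orders, with a proven remainder.

The iterates are nested quadratures and not elementary functions, and we do not claim that $14/15$ is optimal. For general double-power potentials we have proved convergence but no rate. By the argument of Section 4, any bound $G\theta\ge\gamma h$ with $0<\gamma<3$ would give the factor $1-\gamma/3$ for them as well.

\begin{thebibliography}{99}
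\bibitem{Col} S. Coleman, Nucl. Phys. B 262, 263 (1985)
\bibitem{IV} T.A. Ioannidou and N.D. Vlachos, {\it On the Q-Ball Profile Function}, hep-th/0302031
\bibitem{IKV} T.A. Ioannidou, A. Kouiroukidis and N.D. Vlachos, {\it Universality in a Class of Q-Ball Solutions: An Analytic Approach}, hep-th/0405209
\bibitem{HRRV} J. Heeck, A. Rajaraman, R. Riley and C.B. Verhaaren, Phys. Rev. D 103, 045008 (2021); arXiv:2009.08462
\bibitem{HS} J. Heeck and M. Sokhashvili, {\it Q-balls in polynomial potentials}, arXiv:2211.00021
\bibitem{AH} D. Aiello and J. Heeck, {\it Q-balls across dimensions}, arXiv:2604.01288
\bibitem{MNSU} M. Matteini, M. Nemev\v sek, Y. Shoji and L. Ubaldi, {\it False Vacuum Decay Rate From Thin To Thick Walls}, arXiv:2404.17632
\bibitem{HO} {\it False Vacuum Decay in D Dimensions: Higher Orders in the Thin Wall Expansion}, arXiv:2612.37789
\bibitem{Bun} R.V. Buniy, {\it An iterative method for spherical bounces}, arXiv:1610.00018
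\bibitem{MM} A. M\'egevand and F.A. Membiela, {\it Thin and thick bubble walls I: vacuum phase transitions}, arXiv:2302.13349
\bibitem{EHS} J.R. Espinosa, J. Heeck and M. Sokhashvili, {\it The Tunneling Potential Approach to Q-Balls}, arXiv:2307.05667
\bibitem{Esp} J.R. Espinosa, JCAP 07, 036 (2018); arXiv:1805.03680
\bibitem{LRN} M. Lewin and S. Rota Nodari, Calc. Var. PDE 59, 197 (2020); arXiv:2006.02809
\bibitem{PS} D.E. Pelinovsky and Yu.A. Stepanyants, SIAM J. Numer. Anal. 42, 1110 (2004)
\bibitem{BL} H. Berestycki and P.-L. Lions, Arch. Rational Mech. Anal. 82, 313 (1983)
\bibitem{ST} J. Serrin and M. Tang, Indiana Univ. Math. J. 49, 897 (2000)
\bibitem{Sat} D.H. Sattinger, Indiana Univ. Math. J. 21, 979 (1972)
\bibitem{FLZC} R. Friedberg, T.D. Lee, W.Q. Zhao and A. Cimenser, {\it A Convergent Iterative Solution of the Quantum Double-well Potential}, quant-ph/0105142
\bibitem{PuS} P. Pucci and J. Serrin, Indiana Univ. Math. J. 47, 501 (1998)
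\end{thebibliography}
\end{document}
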